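\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}

\title[The Galois envelope of a rational map]
{The Galois envelope of a rational map of $\PP^1$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

B.~Malgrange \cite{Ma} attaches to a holomorphic dynamical system a groupoid
defined by differential equations, its \emph{$\D$-envelope} or \emph{Galois
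envelope}. It plays the part of a Zariski closure of the dynamics, and it is
called \emph{non-trivial} when at least one of its equations is non-zero.
This note gives a short proof, starting from the definitions, of the following
theorem of G.~Casale \cite{C2}.

\begin{maintheorem}
A non-constant rational map $R:\PP^1\to\PP^1$ has a non-trivial $\D$-envelope
if and only if it is a homography, or is conjugate by a homography to a
monomial $y^{\pm d}$, to a Chebyshev polynomial $\pm T_d$, or to a Latt\`es
map.
\end{maintheorem}

The signs and the case of degree one, implicit in the statement of \cite{C2},
have been written out.

The proof in \cite{C2} rests on the local classification of $\D$-groupoids in
dimension one \cite{C1}, which provides normal forms of orders one, two and
three; see also \cite{C3}. The theorem is closely related to that of
J.~F.~Ritt \cite{R2} on differentially algebraic linearizing maps. Ritt reaches
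three types of equations by a long elimination, and concludes with his
classification of periodic linearizing maps \cite{R1}. L.~Di~Vizio and
G.~Fernandes \cite{DF} replace the elimination by difference Galois theory. In
all these proofs the main work is to bring the equation to a normal form of low
order.

We show that this reduction can be omitted. We take the minimal equation of the
envelope, whatever its order. A comparison of its terms of \emph{lowest} degree
shows that it has constant coefficients in a linearizing coordinate
(Lemma~\ref{constant}). A comparison of terms of \emph{highest} degree then
shows that $R$ and the deck transformations are affine in this coordinate
(Lemma~\ref{affine}). Apart from standard algebra and function theory, the
proof uses only the two classical theorems of the first section. It needs no
classification of groupoids or of Lie algebras, no Galois theory, no Schwarzian
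derivative and no list of crystallographic groups.

Our contribution is this treatment of an equation of arbitrary order. The
surrounding ideas are borrowed. Comparing a minimal equation with its transform
is the method of H\"older and Ostrowski for the Gamma function, and is also
Ritt's starting point. Linearizing at a repelling point away from the
singularities, then studying the deck transformations, is the plan of
\cite{C2}. The final identification of the maps (Lemma~\ref{list}) is
classical \cite{R1,Mi2}, and the way a period is produced there follows Ritt;
compare \cite[\S2]{DF} and \cite[\S2]{BGHR}.

\section{Background from holomorphic dynamics}

Let $R$ be a rational map of degree at least two. For the next two results see
\cite[\S\S8 and 14]{Mi1}.

\begin{theorem}[Fatou, Julia]\label{FJ}
The map $R$ has infinitely many repelling cycles.
\end{theorem}

\begin{theorem}[K{\oe}nigs, Poincar\'e]\label{KP}
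Let $p\in\CC$ be a fixed point of $R^{\circ n}$ with multiplier $\lambda$,
$|\lambda|>1$. There is a meromorphic function $\Psi$ on $\CC$ such that
\begin{equation}\label{poincare}
\Psi(0)=p,\qquad \Psi'(0)=1,\qquad \Psi(\lambda z)=R^{\circ n}(\Psi(z)).
\end{equation}
\end{theorem}

The \emph{linearizing map} $\Psi$ is not rational, for otherwise the two sides
of the last identity would have different degrees.

Each of the three families in the main theorem is defined by a relation
\begin{equation}\label{quotient}
R\circ\Theta=\Theta\circ A,\qquad A(z)=az+b,\quad a\neq0 .
\end{equation}

\smallskip
\noindent\textbf{Monomials.} For $\Theta=\exp$ and $A(z)=\pm dz$, with $d\geq2$
an integer, one gets $R(y)=y^{\pm d}$.

\smallskip
\noindent\textbf{Chebyshev polynomials.} For $\Theta=\cos$ and $A(z)=dz$ or
$dz+\pi$, one gets $R=T_d$ or $-T_d$.

\smallskip
\noindent\textbf{Latt\`es maps.} These are the maps of degree at least two
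satisfying \eqref{quotient} with $\Theta$ a non-constant elliptic function for
a lattice $\Lambda$ such that $a\Lambda\subset\Lambda$. Since
$|a|^2=\deg R>1$, the map $A$ has a fixed point. Taking it as the origin makes
$A$ an isogeny, as in \cite{C2}.

\section{Background on Lie $\D$-groupoids over $\PP^1$}

\subsection{Jets and differential equations}

In charts, an invertible $k$-jet from $\PP^1$ to $\PP^1$ has coordinates
$(x,y,y_1,\dots,y_k)$ with $y_1\ne0$. Differential equations of order at most
$k$ form a sheaf of rings $\OO_k$ on $\PP^1\times\PP^1$, given in charts by
$\OO[y_1^{\pm1},y_2,\dots,y_k]$, where $\OO$ denotes the holomorphic functions
of $(x,y)$. The union of the $\OO_k$ carries the total derivative
$D=\partial_x+y_1\partial_y+y_2\partial_{y_1}+\cdots$.

A non-constant meromorphic function $\varphi(y)$ acts on equations with
meromorphic coefficients by substitution in the target:
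\[
\varphi^*F=F(x,\varphi,D\varphi,\dots,D^k\varphi),\qquad
(\varphi\circ\psi)^*=\psi^*\varphi^* .
\]
By \emph{polynomial}, \emph{monomial} and \emph{degree} of an equation we refer
to the variables $y_1,\dots,y_k$, with non-negative exponents. We have
$D\varphi=\varphi'y_1$ and
\begin{equation}\label{chain}
D^j\varphi=\varphi'\,y_j+\dots+\varphi^{(j)}\,y_1^{\,j}\qquad(j\geq2),
\end{equation}
where the omitted terms involve only $y_1,\dots,y_{j-1}$ and have degrees
strictly between $1$ and $j$. Order the monomials lexicographically, comparing
the exponents of $y_k$ first, then those of $y_{k-1}$, and so on. This is a
well-ordering, and \eqref{chain} gives, for every monomial $M$,
\begin{equation}\label{triangular}
\varphi^*M=(\varphi')^{\deg M}M+
\bigl(\text{terms in monomials $N<M$ with $\deg N>\deg M$}\bigr).
\end{equation}

\subsection{Lie $\D$-groupoids}

We follow \cite{Ma,C2}.

\begin{definition}\label{groupoid}
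A Lie $\D$-groupoid over $\PP^1$ is given by a reduced, $D$-stable sheaf of
ideals $\I\subset\bigcup_k\OO_k$ such that each $\I_k=\I\cap\OO_k$ is coherent
and, for some finite set $Z\subset\PP^1$ and all large $k$:
\begin{enumerate}
\item $\I_k$ vanishes on the jets of the identity;
\item $\I_k$ is stable under inversion of jets;
\item locally over $(\PP^1\setminus Z)^3$, if $F\in\I_k$ is evaluated on the
composite of two jets $(x,y,y_1,\dots)$ and $(y,z,z_1,\dots)$, the result lies
in the ideal generated by the equations $\I_k$ of the first jet and those of
the second.
\end{enumerate}
\end{definition}

\subsection{The $\D$-envelope of a rational map}

A rational map is a \emph{solution} of $\I$ if its invertible germs satisfy all
the equations of $\I$. Its $\D$-envelope is the smallest Lie $\D$-groupoid of
which it is a solution; this exists by \cite{Ma}. So the envelope of $R$ is
non-trivial exactly when $R$ is a solution of some Lie $\D$-groupoid with
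$\I\neq0$. This property is invariant under conjugation by homographies.

\section{The minimal equation of a Lie $\D$-groupoid over $\PP^1$}

Let $K$ be a field and $I$ a non-zero ideal of $K[y_1^{\pm1},y_2,\dots,y_k]$.
Among the non-zero polynomials in $I$, those with the smallest leading monomial
are proportional over $K$, as one sees by subtraction. We call the monic one the
\emph{minimal equation} of $I$.

It is unchanged by a field extension $K\subset L$. Indeed, let $E$ be the
minimal equation of $LI$, and apply to its coefficients a $K$-linear projection
of $L$ onto $K$. The result lies in $I$ and is monic with the same leading
monomial, so it equals $E$. Thus $E\in I$.

\begin{definition}
A \emph{semi-invariant} of $R$ is a polynomial $E\in\CC(y)[y_1,\dots,y_k]$, not
of the form $c(y)y_1^e$, such that $R^*E=(R')^mE$ for some integer $m$.
\end{definition}

\begin{proposition}\label{minimal}
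A rational map $R$ of degree at least two with non-trivial $\D$-envelope has a
semi-invariant.
\end{proposition}

\begin{proof}
Let $\I$ be the ideal of the envelope, fix a large $k$ with $\I_k\ne0$, and add
$\infty$ to $Z$. For $q\in\PP^1\times\PP^1$, let $\M_q$ be the field of
meromorphic germs at $q$, and $I_q$ the ideal generated by the stalk $\I_{k,q}$
in $\M_q[y_1^{\pm1},y_2,\dots,y_k]$. As the coefficients are meromorphic, the
coordinates $y_j$ of the affine chart can be used at infinity too.

By coherence, on a small polydisc $W$ all the $I_q$ come by field extension
from one ideal over $\M(W)$. So either they are all zero, or their minimal
equations are the germs of a single polynomial. Since $\PP^1\times\PP^1$ is
connected, no $I_q$ is zero, and the minimal equations glue to a polynomial
$E$. Its coefficients are meromorphic on $\PP^1\times\PP^1$, hence rational in
$(x,y)$.

Taking the jet of $R$ as the second jet in axiom (3) gives
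\begin{equation}\label{stable}
R^*\I_{k,(\xi,R(\eta))}\subset\I_{k,(\xi,\eta)}
\qquad\text{if }\xi,\eta,R(\eta)\notin Z\text{ and }R'(\eta)\ne0 .
\end{equation}
Thus $R^*E\in I_{(\xi,\eta)}$. By \eqref{triangular}, $R^*E$ has the same
leading monomial as $E$, with coefficient $(R')^m$, where $m$ is the degree of
that monomial. Hence $R^*E=(R')^mE$.

Suppose that $E$ is a power of $y_1$, hence a unit. Take a point $p$ of a
repelling cycle avoiding $Z$, of period $n$ and multiplier $\lambda$. Clearing
denominators in $1\in I_{(p,p)}$ gives a non-zero holomorphic germ $h(x,y)$ in
$\I_{k,(p,p)}$. By \eqref{stable} and axiom (1), $h(x,R^{\circ nj}(x))=0$ for
all $j\ge0$. The lowest homogeneous part of $h$ at $(p,p)$ then vanishes in the
infinitely many directions $(1,\lambda^j)$, which is absurd.

Finally, give $x$ a value for which every non-zero coefficient of $E$ remains a
well-defined non-zero rational function of $y$. The result is a semi-invariant.
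\end{proof}

\section{Proof of the main theorem}

Let $R$ have degree at least two and a semi-invariant $E$, with exponent $m$.
By Theorem~\ref{FJ} there is a repelling periodic point $p\in\CC$ at which the
non-zero coefficients of $E$ have neither a zero nor a pole. Let $\Psi$ be the
linearizing map \eqref{poincare} at $p$. We write $z,z_1,\dots,z_k$ in place of
$y,y_1,\dots,y_k$ on the source of $\Psi$. Put
\[
\varphi^\sharp F=(\varphi')^{-m}\varphi^*F,\qquad P=\Psi^\sharp E .
\]
Then $(\varphi\circ\psi)^\sharp=\psi^\sharp\varphi^\sharp$ and $R^\sharp E=E$.
Consequently, for a germ of biholomorphism $g$ and an integer $j\geq0$,
\begin{equation}\label{lift}
\Psi\circ g=R^{\circ j}\circ\Psi\quad\Longrightarrow\quad g^\sharp P=P .
\end{equation}

\begin{lemma}\label{constant}
The polynomial $P$ has constant coefficients, is homogeneous of degree $m$, and
involves some $z_r$ with $r\geq2$.
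\end{lemma}

\begin{proof}
Write $P=\sum_M c_M(z)M$. The $c_M$ are meromorphic on $\CC$ and holomorphic at
$0$. Applying \eqref{lift} to $g(z)=\lambda z$ gives
\[
c_M(\lambda z)=\lambda^{m-\deg M}c_M(z).
\]
So $c_M$ is a constant multiple of $z^{m-\deg M}$, and is zero if $\deg M>m$.

Let $M_0$ be a monomial of lowest degree in $E$. By \eqref{triangular}, no
monomial of lower degree occurs in $P$, and $c_{M_0}(0)$ is the value at $p$ of
the coefficient of $M_0$ in $E$. This value is not zero, so $\deg M_0=m$. Hence
only monomials of degree $m$ occur in $P$, and their coefficients are constant.

If $P=cz_1^m$, then $E=(\Psi^{-1})^\sharp P=cy_1^m$, which is excluded.
\end{proof}

\begin{lemma}\label{affine}
A germ of biholomorphism $g$ such that $\Psi\circ g=\Psi$ or
$\Psi\circ g=R\circ\Psi$ is affine.
\end{lemma}

\begin{proof}
The germs $f$ with $f^\sharp P=P$ are stable under composition and inversion.
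They include $g$ by \eqref{lift}, and all affine maps by Lemma~\ref{constant}.
So they include, for small $t$, the two families
\[
f_t=g^{-1}\circ(g+t)\qquad\text{and}\qquad f_t=g^{-1}\circ(e^tg).
\]
We have $f_t(z)=z+tv(z)+O(t^2)$, with $v=1/g'$ and $v=g/g'$ respectively. Let
$r\ge2$ be the largest index such that $z_r$ occurs in $P$. Differentiating
$f_t^*P=(f_t')^mP$ at $t=0$ gives
\[
\sum_{j=1}^r\frac{\partial P}{\partial z_j}\,D^jv=m\,v'P .
\]
By \eqref{chain}, the part of degree $m+r-1$ of this identity is
\[
\frac{\partial P}{\partial z_r}\,v^{(r)}(z)\,z_1^{\,r}=0 .
\]
Thus $1/g'$ and $g/g'$ are polynomials in $z$, and their quotient $g$ is
rational.

The relation $\Psi\circ g=\Psi$, or $\Psi\circ g=R\circ\Psi$, now holds on
$\CC$ outside the poles of $g$. If $g$ had a pole in $\CC$, this relation would
give $\Psi$ a limit in $\PP^1$ at infinity, and $\Psi$ would be rational. So
$g$ is a polynomial in $z$. Since $1/g'$ is one too, $g$ is affine.
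\end{proof}

\begin{lemma}\label{list}
The map $R$ is conjugate to $y^{\pm d}$, to $\pm T_d$, or to a Latt\`es map.
\end{lemma}

\begin{proof}
The images of $\Psi$ and $R\circ\Psi$ are open and dense, and their critical
values are countable. Near a common regular value we can form a germ
$\Psi^{-1}\circ R\circ\Psi$, so Lemma~\ref{affine} gives
\[
R\circ\Psi=\Psi\circ A,\qquad A(z)=az+b,\quad a\ne0 .
\]
By the same lemma, the group $G$ of affine maps $\gamma$ with
$\Psi\circ\gamma=\Psi$ is transitive on the fibre of every regular value of
$\Psi$.

Recall that an injective meromorphic function on $\CC$ or $\CC^*$ is a
homography, while a non-constant, non-injective one takes an open set of values
at least twice. As $\Psi$ is not rational, $G$ contains some
$z\mapsto\alpha z+\beta$ other than the identity. Here $\beta\neq0$, because
$\Psi$ is injective near $0$. By \eqref{poincare},
\[
\Psi(\alpha z+\lambda\beta)=R^{\circ n}\bigl(\Psi(\alpha z/\lambda+\beta)\bigr)
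=R^{\circ n}\bigl(\Psi(z/\lambda)\bigr)=\Psi(z)=\Psi(\alpha z+\beta).
\]
So the discrete group $\Lambda$ of periods of $\Psi$ contains
$(\lambda-1)\beta\ne0$. The relation $R\circ\Psi=\Psi\circ A$ gives
$a\Lambda\subset\Lambda$. If $\Lambda$ has rank two, $R$ is a Latt\`es map by
definition.

If $\Lambda$ has rank one, then $a\in\ZZ$. The linear parts of the elements of
$G$ preserve $\Lambda$, so they are $\pm1$. After an affine change of $z$, the
group $G$ consists of the maps $z+2\pi i l$, or of the maps $\pm z+2\pi l$,
with $l\in\ZZ$. Accordingly $\Psi=h\circ\exp$ or $\Psi=h\circ\cos$, with $h$
meromorphic on $\CC^*$ or $\CC$. By transitivity on regular fibres, $h$ is
injective, hence a homography. After conjugating $R$ by $h$, we have
\[
R(e^z)=e^{az+b}\qquad\text{or}\qquad R(\cos z)=\cos(az+b).
\]
In the first case $R(y)=e^by^a$ with $|a|\geq2$, which a homothety conjugates
to $y^a$. In the second case $\cos(az+b)$ is even, so $\sin b=0$ and
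$R=\pm T_{|a|}$.
\end{proof}

Proposition~\ref{minimal} and Lemma~\ref{list} prove that the condition of the
main theorem is necessary. A homography is conjugate to an affine map, which
satisfies \eqref{quotient} with $\Theta(z)=z$. So sufficiency is the following
lemma, in which the groupoid is the one denoted $G_2(\mu)$ in \cite{C2}.

\begin{lemma}\label{converse}
If $R$ satisfies \eqref{quotient} with $\Theta$ the identity, $\exp$, $\cos$ or
a non-constant elliptic function, then its $\D$-envelope is non-trivial.
\end{lemma}

\begin{proof}
In each case $u=-\Theta''/(\Theta')^2$ is algebraic over $\CC(\Theta)$. Write
its minimal polynomial as $Q(\Theta,X)$, where
$Q(y,X)=X^N-N\mu(y)X^{N-1}+\cdots\in\CC(y)[X]$. Differentiating
\eqref{quotient} twice gives
\[
u=(u\circ A)\,R'(\Theta)+(R''/R')(\Theta).
\]
Hence $(R')^NQ\bigl(R,(X-R''/R')/R'\bigr)$, which is monic of degree $N$ in
$X$, also vanishes at $(\Theta,u)$, and so equals $Q$. Comparing the
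coefficients of $X^{N-1}$ shows that $R$ satisfies
\begin{equation}\label{G2}
\frac{y_2}{y_1}+\mu(y)\,y_1=\mu(x).
\end{equation}

It remains to check that \eqref{G2} defines a Lie $\D$-groupoid. Let $Z$
consist of $\infty$ and the poles of $\mu$. The invertible solutions of
\eqref{G2} with source and target outside $Z$ are the germs $f$ such that
$f^*(y_2+\mu(y)y_1^2)=f'\cdot(y_2+\mu(y)y_1^2)$, so they form a groupoid. By
Cauchy's theorem, their $k$-jets form the graph $V_k$ of a regular algebraic
map $(x,y,y_1)\mapsto(y_2,\dots,y_k)$ on $(\PP^1\setminus Z)^2\times\CC^*$.

Let $\I$ be the sheaf of all equations satisfied by these germs. It is
non-zero, reduced, and stable under $D$ and inversion. By continuity, the
identity and $R$ are solutions. Outside $Z$, the ideal $\I_k$ is generated by
the equations of the graph $V_k$, so axiom (3) follows from the stability of
$V_k$ under composition. Finally, $\I_k$ is the kernel of restriction to $V_k$.
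Since rings of holomorphic germs are flat over $\CC[x,y]$, this kernel is
generated in each affine chart by the ideal of the Zariski closure of $V_k$,
and is therefore coherent.
\end{proof}

\section{Remarks}

1. Lemma~\ref{converse} shows that a non-trivial envelope always has an
equation of order two. One thus recovers the fact, proved in \cite{C2}, that no
rational map has an envelope of Schwarzian type.

\smallskip
2. Lemmas~\ref{constant}--\ref{list} use only a semi-invariant, and these have
other sources. Let $\deg R\geq2$, and let $\Theta$ be a non-constant
meromorphic function on a domain, satisfying \eqref{quotient} on a non-empty
open set. Let $t$ be an indeterminate and $I$ the ideal of those
$F\in\CC(y)[y_1^{\pm1},y_2,\dots,y_k]$ for which
\[
F(\Theta,t\Theta',\dots,t^k\Theta^{(k)})=0 .
\]
This ideal is proper, and the substitution $(z,t)\mapsto(A(z),at)$ shows that
$R^*I\subset I$. If $\Theta$ is differentially algebraic, then $I\neq0$ for
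large $k$, by a count of transcendence degrees. By \eqref{triangular} its
minimal equation is a semi-invariant, so $R$ belongs to the list of
Lemma~\ref{list}. This gives the restriction on $R$ in the theorems of Ritt
\cite{R2} and of Becker and Bergweiler \cite{BB} on differentially algebraic
conjugacies. Those theorems also list the conjugacies themselves.

\begin{thebibliography}{BGHR}

\bibitem[BB]{BB} P.-G. Becker and W. Bergweiler, \emph{Hypertranscendency of
conjugacies in complex dynamics}, Math. Ann. \textbf{301} (1995), 463--468.

\bibitem[BGHR]{BGHR} X. Buff, T. Gauthier, V. Huguin and J. Raissy,
\emph{Entire or rational maps with integer multipliers}, arXiv:2212.03661.

\bibitem[C1]{C1} G. Casale, \emph{$\D$-enveloppe d'un diff\'eomorphisme de
$(\CC,0)$}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{13} (2004), 515--538.

\bibitem[C2]{C2} G. Casale, \emph{Enveloppe galoisienne d'une application
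rationnelle de $\PP^1$}, Publ. Mat. \textbf{50} (2006), 191--202;
arXiv:math/0503424.

\bibitem[C3]{C3} G. Casale, \emph{El grupoide de Galois de una transformaci\'on
racional}, in: VIII Escuela Doctoral Intercontinental de Matem\'aticas
PUCP-UVA 2015, 115--144.

\bibitem[DF]{DF} L. Di Vizio and G. Fernandes, \emph{A Galoisian proof of Ritt
theorem on the differential transcendence of Poincar\'e functions},
arXiv:2102.08268.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Le groupo\"ide de Galois d'un
feuilletage}, Monogr. Enseign. Math. \textbf{38} (2001), 465--501.

\bibitem[Mi1]{Mi1} J. Milnor, \emph{Dynamics in one complex variable}, third
edition, Ann. of Math. Stud. 160, Princeton University Press, 2006.

\bibitem[Mi2]{Mi2} J. Milnor, \emph{On Latt\`es maps}, in: Dynamics on the
Riemann sphere, Eur. Math. Soc., Z\"urich, 2006, 9--43.

\bibitem[R1]{R1} J. F. Ritt, \emph{Periodic functions with a multiplication
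theorem}, Trans. Amer. Math. Soc. \textbf{23} (1922), 16--25.

\bibitem[R2]{R2} J. F. Ritt, \emph{Transcendental transcendency of certain
functions of Poincar\'e}, Math. Ann. \textbf{95} (1926), 671--682.

\end{thebibliography}
\end{document}
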